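\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\D{\Delta}
\def\s{\sigma}
\def\la{\lambda}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newenvironment{proof}[1][] {\noindent {\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\begin{document}
\title{Small Deviations of Random Euler Products\\ and Quantitative Universality\\ of the Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find how fast the density of shifts in Voronin's universality theorem
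decays with the accuracy $\eps$. For every meromorphic target other than an Euler product
it equals $\exp\{-\eps^{-\la+o(1)}\}$, where $\la$ is an explicit ratio of harmonic measures.
The largest density over all targets is $\exp\{-(c+o(1))|\log\eps|^2\}$, with an explicit $c$.
For analytic targets we also locate a good shift below $\exp\{\eps^{-C}\}$, whereas earlier
bounds were doubly exponential. The proofs carry the small deviation technique for smooth
stationary Gaussian processes over to random Euler products.
\end{abstract}

\section{Introduction}

Let $K$ be a compact connected subset of the strip $S=\{s=\s+it:\ 1/2<\s<1\}$ which has more
than one point and a connected complement. A {\it target} is a continuous zero-free
function $f$ on $K$ that is holomorphic in the interior of $K$. With $\|\cdot\|_K$ denoting the
uniform norm, we study the density
\[
   d(f,\eps)=\liminf_{T\to\infty}\frac1T\,
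   \mathrm{meas}\,\{\tau\in[0,T]:\ \|\zeta(\cdot+i\tau)-f\|_K\le\eps\},\qquad \eps\to0,
\]
and the best accuracy available at a given height,
\[
   \delta(f,T)=\min_{T\le\tau\le 2T}\|\zeta(\cdot+i\tau)-f\|_K,\qquad T\to\infty.
\]
All our statements remain true with $\limsup$ in the definition of $d$.

The universality theorem of S.M.~Voronin \cite{Vo1}, as extended by B.~Bagchi \cite{Bag}, asserts that
$d(f,\eps)>0$. Its usual proofs give no rate for either quantity, and finding such rates is a long-standing
problem; see \cite[Chap.~9]{St} and \cite{Ma}.

The best results known to us are the following. Building on work of A.~Good \cite{Go},
R.~Garunk\v{s}tis \cite{Ga} treated the disc $K=\{|s-3/4|\le 10^{-4}\}$. If $g$ is holomorphic and bounded by $1$
in a concentric disc several hundred times larger, then the shifts with $\|\log\zeta(\cdot+i\tau)-g\|_K<\eps$ satisfy
\begin{equation}\label{gar}
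   \text{lower density}\ \ge\exp\{-\eps^{-13}\},\qquad
   \text{least shift}\ \le \exp\exp\{10\,\eps^{-13}\}.
\end{equation}
In the other direction, J.~Steuding \cite[Chap.~9]{St} bounded the upper density by $o(\eps)$ for a class of
univalent functions on discs. Y.~Lamzouri, S.~Lester and M.~Radziwi{\l}{\l} \cite{LLR} estimated the speed at which
smoothed frequencies converge as $T\to\infty$, but not the size of the limit.

Our answers involve a few potential-theoretic objects. Put $\Pi=\{\s>1/2\}$ and $\s_0=\min_K\s$. Let $\omega_K$
and $\omega_0$ be the harmonic measures, in $S\setminus K$, of $K$ and of the critical line $\s=1/2$. On $K$ we set
$\omega_K=1$, $\omega_0=0$. The ratio
\[
   R(s)=\frac{2\,\omega_K(s)}{\omega_0(s)}\in(0,\infty]
\]
extends continuously to the line $\s=1$ (Lemma \ref{l:level}), and we let
\[
   \kappa=\max_{t}R(1+it)\in(0,\infty).
\]
By an {\it Euler product} we always mean a function which for $\s>1$ equals
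\[
   \zeta(s,x)=\prod_p(1-x_pp^{-s})^{-1},\qquad |x_p|=1\ \text{ for all primes } p.
\]

\begin{thm}\label{t1}
Let the target $f$ be the restriction of a meromorphic function on $\Pi$ that is not an Euler product. Then
\[
   d(f,\eps)=\exp\{-\eps^{-\la(f)+o(1)}\},\qquad \eps\to0,
\]
where $\la(f)$ is the maximum of $R$ over the line $\s=1$ and the zeros and poles of $f$ in $S$.
In particular, $\la(f)=\kappa$ for every nonzero constant $f$.
\end{thm}

For a general target the exponent depends on how far $f$ can be continued. Define
\[
   D_\la=\{R>\la\}\ \text{ for }\la\ge\kappa,\qquad
   D_\la=\{R>\la\}\cup\{\s>1\}\ \text{ for }0<\la<\kappa.
\]
Call $\la$ {\it admissible} if $f$ has a zero-free holomorphic extension to $D_\la$ which, in the case
$\la<\kappa$, is an Euler product. Let $\la(f)\in[0,\infty]$ be the infimum of admissible values. By the identity theorem
this agrees with the notation of Theorem \ref{t1}.

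\begin{thm}\label{t2}
For every target $f$,
\begin{equation}\label{e:t2}
   \la(f)\le\limsup_{\eps\to0}\frac{\log|\log d(f,\eps)|}{|\log\eps|}\le\max\{\la(f),\kappa\}.
\end{equation}
If $f$ is meromorphic on $\Pi$, the first inequality also holds for the lower limit.
\end{thm}

The two bounds coincide unless $f$ continues to an Euler product. They also show that
$d(f,\eps)\ge\exp\{-\eps^{-C}\}$ holds for some $C$ and all small $\eps$ if and only if $f$ is holomorphic
in a neighborhood of $K$.

Typical Euler products are much easier to approximate. Let $X=(X_p)$ be independent random variables, uniform on the unit
circle. Define $\varrho>1$ by the condition that $\Pi\setminus K$ is conformally equivalent to
$\{1<|z|<\varrho\}$.

\begin{thm}\label{t3}
As $\eps\to0$,
\[
   -\log\,\sup_f d(f,\eps)\sim\frac{|\log\eps|^2}{\log\varrho}\ ,
\]
the supremum being taken over all targets. For almost every realization $f=\zeta(\cdot,X)$, the function
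$-\log d(f,\eps)$ has the same asymptotics.
\end{thm}

\begin{rem}{\rm
For a Gaussian measure the centered ball is the most probable one. Here the center, $\log f=0$, falls under
Theorem \ref{t1}, so a ball around it is far less probable than a ball around a typical point.
}\end{rem}

\begin{rem}\label{r:self}{\rm
Positivity of $d(\zeta,\eps)$ for all $K$ and $\eps$ is equivalent to the Riemann hypothesis \cite{Bag}.
If $\zeta$ has no zeros on $K$, its pole gives $\la(\zeta)\ge R(1)$, and therefore
$d(\zeta,\eps)\le\exp\{-\eps^{-R(1)+o(1)}\}$. Let $K$ be a disc centered on the real axis. The maximum principle,
applied to $\omega_K$, $\omega_0$ and their reflections in horizontal lines, then gives $R(1)=\kappa$. For such discs
Theorem \ref{t2} yields the exact exponent $\la(\zeta)$, which equals $\kappa$ under the Riemann hypothesis.
}\end{rem}

Our last theorem removes one exponential from the bound for the least shift in (\ref{gar}), and applies to every $K$.

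\begin{thm}\label{t4}
Let the target $f$ be holomorphic in a neighborhood of $K$, and put $\Lambda=\max\{\la(f),\kappa,1/\s_0\}$. Then
\begin{equation}\label{e:t4a}
   \delta(f,T)\le(\log T)^{-1/\Lambda+o(1)},\qquad T\to\infty.
\end{equation}
Thus accuracy $\eps$ is reached by some $\tau\le\exp\{\eps^{-\Lambda+o(1)}\}$. If the Riemann hypothesis
holds and $f$ is as in Theorem \ref{t1}, then also
\begin{equation}\label{e:t4b}
   \delta(f,T)\ge(\log T)^{-2/\la(f)+o(1)}.
\end{equation}
\end{thm}

\begin{rem}{\rm
For $K=\{|s-3/4|\le r\}$ one can compare $\omega_K$ with the Green function $\log|\cot\pi(s-3/4)|$ of $S$.
This gives $\kappa\sim2\pi/|\log r|$ as $r\to0$. For $r=10^{-4}$ it gives $\omega_K\le0.231$ and
$\omega_0\ge 2(1-\s)-0.5002\,\omega_K\ge0.284$ on the circle $|s-3/4|=0.05$, so $R<1.63$ on and outside this circle.
If $\log f$ is holomorphic inside it, the bounds corresponding to (\ref{gar}) become $\exp\{-\eps^{-1.7}\}$ and
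$\exp\{\eps^{-1.7}\}$ for small $\eps$. Unlike \cite{Ga}, we do not make the range of $\eps$ explicit.
}\end{rem}

Our method comes from the work of F.~Aurzada, I.A.~Ibragimov, M.A.~Lifshits and J.H.~van Zanten \cite{AILZ} on very smooth
stationary Gaussian processes. Following J.~Kuelbs and W.~Li \cite{KL}, they read small deviations off the reproducing
kernel Hilbert space (RKHS), which they compare with classes of analytic functions of known entropy. Analytic functions are
placed in the RKHS by means of a multiplier and a Paley--Wiener argument. They also use
B.S.~Tsirelson's device \cite{LT} of discarding part of the spectrum and sampling at finitely many points.

The process $t\mapsto\log\zeta(\s+it,X)$ is stationary, and by the prime number theorem its spectrum resembles
$e^{-(2\s-1)u}du/u$, that is, the exponential case of \cite{AILZ}. This explains Theorem \ref{t3}.
The new feature is that the coefficients $X_p$ are bounded, so that only a part of the RKHS is available for shifting the process.
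This restriction produces the line $\s=1$ in Theorem \ref{t1}.

\section{Probabilistic tools}

The letters $c,C$ denote positive constants. They may depend on all fixed parameters, but never on $\eps$ or $T$.

The series
\[
   F(s)=\log\zeta(s,X)=-\sum_p\log(1-X_pp^{-s})
\]
converges almost surely, locally uniformly on $\Pi$. We write $F_Y$ for the sum over $p\le Y$, and $F^1_Y$ for the same
sum with all $X_p$ replaced by $1$. Bagchi's limit theorem (\cite{Bag}, see also \cite{St}) states that if $\tau$
is uniform on $[0,T]$ and $T\to\infty$, then $\zeta(\cdot+i\tau)$ converges in law to $e^F$ in the space of holomorphic functions on $S$. Hence
\begin{equation}\label{bagchi}
   \P(\|e^F-f\|_K\le\eps/2)\le d(f,\eps)\le\P(\|e^F-f\|_K\le\eps),
\end{equation}
and the same holds for the upper density.

\begin{lemma}\label{l:tail}
For every compact $Q\subset\Pi$ there is $C_Q$ such that for all $Y\ge2$ and $r\ge1$
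\begin{align}
  \P\big(|F(s)-F_Y(s)|\le C_Q\, r\,Y^{1/2-\s}\ \text{ on } Q\big)&\ge1-e^{-r^2},\label{tail1}\\
  \P\big(|F(s)|\le C_Q\,Y^{(1-\s)_+}\log Y\ \text{ on } Q\big)&\ge1-e^{-Y}.\label{tail2}
\end{align}
\end{lemma}

\begin{proof}
The higher prime powers contribute $O(Y^{1-2\s})$ to $F-F_Y$, which is acceptable. Let $V\supset Q$ be a bounded open set on which
$\s\ge\s_1>1/2$. The terms of the series $\sum_{p>Y}X_pY^{s-1/2}p^{-s}$ have $L_2(V)$-norms at most
$CY^{-1/2}(Y/p)^{\s_1}$, and the squares of these numbers have a bounded sum. So the $L_2(V)$-norm of the series
has bounded expectation. By the bounded differences inequality it exceeds $Cr$ with probability at most $e^{-r^2}$.
For holomorphic functions this norm dominates $c\|\cdot\|_Q$, which proves (\ref{tail1}).
For (\ref{tail2}) take $r=\sqrt Y$ and use $|F_Y(s)|\le C\sum_{n\le Y}n^{-\s}$.
\end{proof}

For a finitely supported complex sequence $a=(a_p)$ with $|a_p|\le1/4$, let $\P_a$ be the measure with density
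$\prod_p(1+2\Real(\bar a_pX_p))$ with respect to $\P$. The $X_p$ remain independent under $\P_a$, with
$\E_aX_p=a_p$ and $\E_aX_p^k=0$ for $k\ge2$. Write $\|a\|^2=\sum|a_p|^2$. By the Cauchy--Schwarz inequality,
every event $\mathcal E$ satisfies
\begin{equation}\label{cs}
   \P_a(\mathcal E)^2\le\P(\mathcal E)\prod_p(1+2|a_p|^2)\le\P(\mathcal E)\,e^{2\|a\|^2}.
\end{equation}

To connect the discrete spectrum $\{\log p\}$ with a continuous one, we group the primes into blocks.
Fix $0<\eta<1<A$ and an integer $m$ with $m\eta/4>A+1$. Put
\begin{equation}\label{param}
   L=|\log\eps|,\qquad y=\eps^{-\eta},\qquad \D=y^{-1/4},\qquad u_j=\log y+j\D\quad(j\ge0).
\end{equation}
Let $J$ be the least index with $u_J\ge AL$, so that $J=o(y)$. Let $B_j$ be the set of primes with
$u_j<\log p\le u_{j+1}$, and put $v_p=(\log p-u_j)/\D$ for $p\in B_j$.

By Ingham's theorem \cite{In}, the interval $(x,x+H]$ contains $(1+o(1))H/\log x$ primes, uniformly for $x^{2/3}\le H\le x$.
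Therefore, as $\eps\to0$ and uniformly in $j$, we have $|B_j|\sim\D e^{u_j}/u_j$, and the points $v_p$, $p\in B_j$, become
equidistributed in $[0,1]$. Define random vectors $M_j\in\C^{m^2}$ by
\[
   M_j^{k,l}=\sum_{p\in B_j}X_p^k\,v_p^l,\qquad 1\le k\le m,\quad 0\le l<m.
\]
By Taylor's formula, uniformly on compact subsets of $\Pi$,
\begin{equation}\label{taylor}
   -\sum_{p\in B_j}\log(1-X_pp^{-s})=\sum_{k,l}M_j^{k,l}\,\frac{e^{-ku_js}(-k\D s)^l}{k\,l!}+O(|B_j|\D^m).
\end{equation}
The errors for $j<J$ add up to $O(\eps^{-A}\D^m)=o(\eps)$.

\begin{lemma}\label{l:llt}
For small $\eps$, all $j$ and all $a$, the vector $\xi_j=|B_j|^{-1/2}(M_j-\E_aM_j)$ has a density under $\P_a$
which is at most $C$ everywhere and at least $c$ on the unit ball.
\end{lemma}

\begin{proof}
We first claim that, uniformly in $|a_p|\le1/4$,
\begin{equation}\label{cf}
   \Big|\E_a\exp\Big\{i\Real\sum_{k=1}^mb_kX_p^k\Big\}\Big|\le(1+|b|^2)^{-c},\qquad b\in\C^m.
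\end{equation}
The density of $X_p$ is at least $1/2$, so the phase has variance at least $|b|^2/4$. This settles small $b$.
At every point, the derivatives of orders $1,\dots,2m$ of $\phi\mapsto\Real\sum b_ke^{ik\phi}$ have moduli adding up to at least $c|b|$.
So van der Corput's lemma bounds the left side by $C|b|^{-1/(2m)}$, which settles large $b$. On the remaining compact
set of parameters the left side is continuous and less than $1$.

For $\theta\in\C^{m^2}$ put $b_k(v)=\sum_l\bar\theta_{k,l}v^l$. Since norms on polynomials of degree less than $m$ are equivalent,
$|b(v)|\ge c|\theta|$ on a subinterval of $[0,1]$ of length $c$. This subinterval contains at least $c|B_j|$ of the points $v_p$.
It follows that the covariance matrices of the $\xi_j$ stay in a compact set of nondegenerate matrices. By (\ref{cf}), the
characteristic function of $\xi_j$ is bounded by
\[
   (1+c|\theta|^2/|B_j|)^{-c|B_j|}.
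\]
This bound decreases in $|B_j|$ and is integrable once $|B_j|$ is large.

Now take any sequence of triples $(\eps,j,a)$ with $\eps\to0$, and pass to a subsequence along which the covariances converge.
The summands of $M_j$ are bounded, so Lindeberg's theorem applies. By dominated convergence in the Fourier inversion formula, the
densities converge uniformly to a nondegenerate Gaussian density. This implies both bounds.
\end{proof}

The next statement replaces the Cameron--Martin formula; the integral in (\ref{norm}) plays the role of the squared RKHS norm.
Primes from short intervals were used to match finitely many moments already in \cite{Vo2}, and Laplace integrals
serve as a model for sums over primes in \cite{An}.

\begin{prop}\label{p:shift}
Let $Q\subset S$ be compact, with $A(\s-1/2)>1$ on $Q$. Let $\ell=\ell_\eps$ be continuous functions on $[u_0,u_J]$ such that
\begin{equation}\label{ellsup}
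   |\ell(u)|\le Ce^uy^{-1/2}.
\end{equation}
Then for small $\eps$ there is a sequence $a$, supported on $p\le e^{u_J}$, with $|a_p|\le1/4$,
\begin{equation}\label{norm}
   \|a\|^2\le C\int_{u_0}^{u_J}|\ell(u)|^2ue^{-u}du
\end{equation}
and
\[
   \P_a\Big(\Big\|F-F_y^1-\int_{u_0}^{u_J}\ell(u)e^{-us}du\Big\|_Q\le\eps/2\Big)\ge e^{-y^2}.
\]
\end{prop}

\begin{proof}
On each block $B_j$, $j<J$, take for $a_p$ the polynomial in $v_p$ of degree less than $m$ determined by
\[
   \sum_{p\in B_j}a_pv_p^l=\int_{u_j}^{u_{j+1}}\ell(u)\Big(\frac{u-u_j}{\D}\Big)^ldu,\qquad 0\le l<m.
\]
Put $a_p=0$ for the other primes. The matrix of this system, divided by $|B_j|$, tends to the Hilbert matrix, which is
invertible. Hence
\[
   |a_p|\le C|B_j|^{-1}\int_{u_j}^{u_{j+1}}|\ell(u)|\,du,\qquad p\in B_j.
\]
Together with (\ref{ellsup}) this gives $|a_p|\le CLy^{-1/2}\le1/4$, and the Cauchy--Schwarz inequality gives (\ref{norm}).

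Consider the following independent conditions:
\begin{align*}
   &|X_p-1|\le\eps^2/y\quad(p\le y),\qquad |M_j-\E_aM_j|\le\eps^2/J\quad(j<J),\\
   &|F(s)-F_{e^{u_J}}(s)|\le C_Q\,e^{-u_J(\s-1/2)}\ \text{ on }Q.
\end{align*}
Each of the at most $2y$ conditions in the first line has $\P_a$-probability at least $\eps^C$; for the blocks this follows from Lemma \ref{l:llt}.
The last condition has probability at least $1/2$ by (\ref{tail1}). So they all hold with probability at least
$\frac12\eps^{2Cy}\ge e^{-y^2}$.

When they hold, $F_y-F_y^1$ and $F-F_{e^{u_J}}$ are $o(\eps)$ on $Q$. Further, up to a total error $o(\eps)$ we may replace $M_j$ by
$\E_aM_j$ in (\ref{taylor}). Only the terms with $k=1$ survive. By the choice of $a$ they form the Taylor expansion of
$\int_{u_j}^{u_{j+1}}\ell(u)e^{-us}du$, and the remainders add up to $O(\D^m\int|\ell|)=o(\eps)$.
\end{proof}

\section{Analytic functions and the Euler product}

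\subsection{Level domains}

For $\la>0$ define a continuous function on $\Pi$ by
\[
   U_\la=\frac{\omega_0}{2}-\frac{\omega_K}{\la}\ \text{ on }S,\qquad U_\la=0\ \text{ for }\s\ge1.
\]
Continuity at $K$ holds because a nondegenerate continuum is regular for the Dirichlet problem.
Within $S$, the inequality $U_\la<0$ is equivalent to $R>\la$. By the maximum principle,
\begin{equation}\label{omega0}
   2(1-\s)-\omega_K\le\omega_0\le2(1-\s),
\end{equation}
and in particular $U_\la\le(1-\s)_+$.

\begin{lemma}\label{l:level}
The function $R$ has a continuous, finite and positive extension to the line $\s=1$. For $\la>0$ the set $\{R\ge\la\}$ is compact
and $D_\la$ is a domain. For $\la>\kappa$ the function $U_\la$ is subharmonic on $\Pi$ and $D_\la$ is simply connected.
Every neighborhood of $K$ contains some $D_\la$.
\end{lemma}

\begin{proof}
Both harmonic measures continue across $\s=1$ by reflection, and by Hopf's lemma their normal derivatives there do not vanish.
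This gives the extension. The function $\omega_K$ is dominated by a multiple of a Green function of $S$, so it tends to $0$
uniformly as $|t|\to\infty$. By reflection and the gradient estimate, $\omega_K=o(1-\s)$ as $|t|\to\infty$.
Now (\ref{omega0}) shows that $R\to0$ uniformly as $|t|\to\infty$ or $\s\to1/2$. Thus the sets $\{R\ge\la\}$ are compact.
Their intersection is $K$, which gives the last claim.

The set $D_\la$ is open. On a component of $D_\la\cap S$ not containing $K$, the function $U_\la$ would be harmonic and negative
with zero boundary values, which is impossible. Hence $D_\la$ is connected.

Let $\la>\kappa$. The function $U_\la$ is harmonic off $K$ and the line $\s=1$. It attains its minimum $-1/\la$ on $K$.
Each point of the line is a local minimum too, since $R<\la$ nearby. So $U_\la$ is subharmonic. If it is negative on a Jordan curve, it is therefore
negative inside, and $D_\la$ is simply connected.
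\end{proof}

\subsection{Direct estimate}

We now approximate a given analytic function by the integrals of Proposition \ref{p:shift}. As in \cite{AILZ}, a multiplier
provides decay and puts the spectrum in the right place. The growth is controlled by a $\bar\partial$-argument, as in
a well-known proof of the Bernstein--Walsh theorem. We use H\"ormander's estimate \cite[Theorem 4.4.2]{Ho}: if $\phi$ is
subharmonic on $\Pi$, the equation $\bar\partial w=\psi$ has a solution with
\begin{equation}\label{horm}
   \int_\Pi|w|^2e^{-\phi}(1+|s|^2)^{-2}\le\int_\Pi|\psi|^2e^{-\phi},
\end{equation}
provided the right side is finite.

\begin{prop}\label{p:direct}
Let $\mu>\la>\kappa$ and let $g$ be holomorphic on $D_\la$. There are a compact neighborhood $K'\subset D_\la$ of $K$ and a
number $A$ with the following property. For every $\gamma>0$ and all sufficiently small $\eps$, some sequence $a$, supported on
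$p\le3\eps^{-A}$ and with $|a_p|\le1/4$, satisfies
\[
   \|a\|^2\le\eps^{-\mu},\qquad \P_a(\|F-g\|_{K'}\le\eps)\ge\exp\{-\eps^{-\gamma}\}.
\]
\end{prop}

\begin{proof}

{\it Parameters.} Fix $\la<\nu<\nu'<\mu$, and put $U=U_\nu$ and $N=\nu'L$. Take $\chi\in C_0^\infty(D_\la)$ equal to $1$ near the
compact set $\{R\ge\nu\}$. Then $U\ge c_0>0$ on the support of $\nabla\chi$.

Since $U=-1/\nu$ on $K$, there is $\theta_0>0$ such that the closed $2\theta_0$-neighborhood of $K$ lies in $\{U<-1/\nu'\}$.
Let $K'$ be the closed $\theta_0$-neighborhood and $\s_1=\min_{K'}\s$. Define $A$ by $A(\s_1-1/2)=\mu+3$.
Choose $\eta\in(0,1)$ with $2\eta<\min\{\gamma,c_0\nu'\}$, and use the notation (\ref{param}). Finally, choose
$\theta\in(0,\theta_0)$ so small that $\chi$ is supported in $1/2+2\theta<\s<1-\theta$ and
\begin{equation}\label{theta}
   2\theta<\s_1-1/2,\qquad 2\theta\nu'<\eta,\qquad \nu'+2\theta A<\mu.
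\end{equation}

{\it The approximant.} Put $g_\eps=g-F_y^1$ and introduce the multiplier $G(s)=s^{-4}y^{-s}$. On the support of $\chi$ we have
$|g_\eps/G|\le Cy^2\le Ce^{c_0N}$. Apply (\ref{horm}) with $\psi=(g_\eps/G)\,\bar\partial\chi$ and $\phi=2NU$. The right side is
at most $C$. The function
\[
   h=\chi g_\eps-Gw
\]
is holomorphic on $\Pi$. If the disc $\{|z-s|<\theta\}$ lies in $\Pi$ and misses the support of $\nabla\chi$, then $w$ is holomorphic
in it, and the mean value inequality gives
\[
   |G(s)w(s)|\le C|s|^{-2}y^{-\s}\exp\Big\{N\sup_{|z-s|<\theta}U(z)\Big\}.
\]
It follows that $\|h-g_\eps\|_{K'}=o(\eps)$, and that $h(s)=O(|s|^{-2})$ in $\s\ge1/2+\theta$ for each fixed $\eps$.
Since $U\le(1-\s)_+$, we also get
\[
   |h(s)|\le C|s|^{-2}e^{N/2}\quad(\s=1/2+\theta),\qquad
   |h(s)|\le C|s|^{-2}y^{-\s}e^{\theta N}\quad(\s\ge1).
\]

{\it Its spectrum.} The function
\[
   \ell(u)=\frac1{2\pi}\int_{-\infty}^{\infty}h(\s+it)\,e^{u(\s+it)}dt
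\]
does not depend on $\s\ge1/2+\theta$. Letting $\s\to\infty$ shows that $\ell(u)=0$ for $u<\log y=u_0$. The choice $\s=1$ gives
(\ref{ellsup}), because $e^{\theta N}\le y^{1/2}$. The choice $\s=1/2+\theta$ gives
\begin{equation}\label{ell2}
   |\ell(u)|\le Ce^{N/2+(1/2+\theta)u}.
\end{equation}
By Fourier inversion, $h(s)=\int_{u_0}^\infty\ell(u)e^{-us}du$ on $K'$. By (\ref{theta}) and (\ref{ell2}), the part of this
integral beyond $u_J$ is $O(e^{N/2-(\mu+3)L/2})=o(\eps)$. Therefore
\[
   \Big\|g-F_y^1-\int_{u_0}^{u_J}\ell(u)e^{-us}du\Big\|_{K'}=o(\eps).
\]
By the same two relations,
\[
   \int_{u_0}^{u_J}|\ell(u)|^2ue^{-u}du\le CL^2\eps^{-\nu'-2\theta A}=o(\eps^{-\mu}).
\]
Proposition \ref{p:shift} with $Q=K'$ completes the proof.
\end{proof}

\subsection{Inverse estimate}

Let $N\to\infty$ along some sequence. We call functions $\Phi_N$ {\it moderate} if, for each compact $Q\subset\Pi$, they are
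holomorphic near $Q$ for large $N$ and
\[
   \log|\Phi_N(s)|\le(1-\s)_+N+o(N)\qquad\text{uniformly on }Q.
\]
This property is preserved by sums, by differentiation, and by multiplication by a fixed holomorphic function on $\Pi$.

We shall use the following observation twice.

\medskip\noindent
$(*)$ {\it Let $H_N$ be holomorphic and bounded by $e^{CN}$ in a fixed neighborhood of $K$, and let $\|H_N\|_K\le e^{-N/\la+o(N)}$.
Then for each $\theta>0$ there is a neighborhood of $K$ on which $|H_N|\le e^{-N/\la+\theta N}$ for large $N$.
Consequently $\|H_N'\|_K\le e^{-N/\la+o(N)}$.}
\medskip

\noindent
The first claim follows from the two-constants theorem, since the harmonic measure of $K$ tends to $1$ at $K$. The second follows
from Cauchy's inequality.

\begin{lemma}\label{l:prop}
If $G_N$ are moderate and $\|G_N\|_K\le e^{-N/\la+o(N)}$, then $\|G_N\|_Q\le e^{-cN}$ for each compact $Q\subset D_\la$ and large $N$.
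\end{lemma}

\begin{proof}
Let $V$ be the upper semicontinuous regularization of $\limsup N^{-1}\log|G_N|$. It is subharmonic on $\Pi$ or identically
$-\infty$ \cite[Section 3.4]{Ra}. We have $V\le(1-\s)_+$, and $V\le-1/\la$ on $K$ by $(*)$. Thus $V-U_\la$ is subharmonic and bounded above
in $S\setminus K$, with nonpositive upper limits at all finite boundary points. By the extended maximum principle $V\le U_\la$ there,
and hence on all of $\Pi$. In particular, $V<0$ on $D_\la\cap S$.

Suppose that $\la<\kappa$, and take a point $s=1+it$ with $R(s)>\la$. In a small disc around $s$, the function $U_\la$ is negative
on the left half and zero on the right half. The mean value inequality gives $V(s)<0$, so $V<0$ near $s$. In the half-plane $\s>1$ the function
$V$ is therefore nonpositive and not identically zero, and so it is negative.

In all cases $V<0$ on $D_\la$. By Hartogs' lemma, $\limsup N^{-1}\log\|G_N\|_Q\le\max_QV<0$.
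\end{proof}

\begin{prop}\label{p:inverse}
Let $f$ be a target. Suppose that $\Phi_N$ are moderate, each $e^{\Phi_N}$ is an Euler product, and
\[
   \|e^{\Phi_N}-f\|_K\le e^{-N/\la}.
\]
Then $\la$ is admissible in each of the following cases:
{\rm(a)} $N$ runs through all large integers; {\rm(b)} $f$ is meromorphic on $\Pi$.
\end{prop}

\begin{proof}
Fix $s_0\in K$.

(a) On $K$ the difference $\Phi_{N+1}-\Phi_N$ stays within $O(e^{-N/\la})$ of $2\pi i\Z$. Since $K$ is connected, it differs from
its value at $s_0$ by $O(e^{-N/\la})$. Subtract this value and apply $(*)$. We find that $G_N=\Phi_{N+1}'-\Phi_N'$ satisfies the
assumptions of Lemma \ref{l:prop}. Hence $\Phi_N'$ converges locally uniformly on the domain $D_\la$, and so does $\Phi_N-\Phi_N(s_0)$.
As $e^{\Phi_N(s_0)}\to f(s_0)\ne0$, the functions $e^{\Phi_N}$ converge on $D_\la$ to a zero-free holomorphic extension of $f$.

(b) By Lemma \ref{l:level}, $f$ has a holomorphic logarithm near $K$. The same argument, applied to $\Phi_N-\log f$, gives
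$\|\Phi_N'-f'/f\|_K\le e^{-N/\la+o(N)}$. Let $\psi$ be holomorphic on $\Pi$, with simple zeros exactly at the zeros and poles of $f$.
Lemma \ref{l:prop} applies to $G_N=\psi\,(\Phi_N'-f'/f)$. At a zero of $\psi$, the value of $G_N$ is nonzero and independent of $N$.
So $\psi$ has no zeros in $D_\la$, and $\Phi_N'\to f'/f$ locally uniformly there. Again $e^{\Phi_N}\to f$ on $D_\la$.

If $\la<\kappa$, then in both cases the extension of $f$ is a limit of Euler products $\zeta(s,x^{(N)})$ in $\s>1$.
Along a subsequence, $x^{(N)}$ converges coordinatewise to some $x$, and the limit is $\zeta(s,x)$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[\ of Theorems \ref{t2} and \ref{t1}]
Let $\mu>\la>\max\{\la(f),\kappa\}$. Since $D_\la$ is simply connected, $f=e^g$ with $g$ holomorphic on $D_\la$.
Proposition \ref{p:direct} with $\gamma=\mu$ and inequality (\ref{cs}) give
\[
   \P(\|F-g\|_K\le\eps)\ge\exp\{-4\eps^{-\mu}\}.
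\]
On this event $\|e^F-f\|_K\le C\eps$. By (\ref{bagchi}), the second inequality in (\ref{e:t2}) follows.

Now let $\la>0$ exceed the upper limit in (\ref{e:t2}). For all large integers $N$, relation (\ref{bagchi}) with $\eps=e^{-N/\la}$ gives
\[
   \P(\|e^F-f\|_K\le e^{-N/\la})>\exp\{-e^N\}.
\]
So this event meets the event in (\ref{tail2}) with $Y=e^N$, whatever $Q$ we take. Let $Q=Q_N$ exhaust $\Pi$ so slowly that
$\log C_{Q_N}=o(N)$, and pick a realization $\Phi_N$ of $F$ from the intersection. The $\Phi_N$ are moderate, and
Proposition \ref{p:inverse}(a) shows that $\la\ge\la(f)$.

If $\la$ only exceeds the lower limit, the same construction works along some sequence of real $N\to\infty$. For meromorphic $f$ we then use
Proposition \ref{p:inverse}(b). This proves Theorem \ref{t2}. Theorem \ref{t1} is the meromorphic case with $\la(f)\ge\kappa$.
\end{proof}

\begin{proof}[\ of Theorem \ref{t3}]

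{\it Lower bound for the density.} We use the entropy theorem of V.D.~Erokhin \cite{Er}, see also \cite{Wi}. Let $\Omega\supset K$ be an open disc such that
$\Omega\setminus K$ is conformally equivalent to $\{1<|z|<\varrho_\Omega\}$. Then the class $\mathcal A$ of holomorphic functions on $\Omega$
bounded by a given number $M$ has metric entropy
\[
   H(\mathcal A,\eps)\sim|\log\eps|^2/\log\varrho_\Omega
\]
in the norm $\|\cdot\|_K$. The passage from entropy to randomly centered balls is standard, cf.\ \cite{DL}.

Split $\mathcal A$ into at most $e^{H_k}$ Borel cells of diameter at most $e^{-k}$, where $H_k=H(\mathcal A,e^{-k}/2)$. Under the law of $e^F$,
the cells of measure less than $k^{-2}e^{-H_k}$ have total measure at most $k^{-2}$. By the Borel--Cantelli lemma and (\ref{bagchi}),
almost every realization $f$ that belongs to $\mathcal A$ satisfies $d(f,2e^{-k})\ge k^{-2}e^{-H_k}$ for large $k$.

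If $\overline\Omega\subset\Pi$, almost every realization belongs to $\mathcal A$ for some integer $M$. As $\Omega$ increases to $\Pi$ along a
sequence, $\varrho_\Omega\to\varrho$. Hence, almost surely,
\[
   -\log d(f,\eps)\le(1+o(1))\,L^2/\log\varrho.
\]

{\it Upper bound for the density.} In the spirit of Tsirelson's argument, we keep a few blocks of the spectrum and observe $F$ at a few points.
Use the notation (\ref{param}) with a small $\eta$ and $A=2/(\s_0-1/2)$. Put $n=\lfloor L/\log\varrho\rfloor$ and
$e_j(s)=\eps^{-1}e^{-u_j(s-1/2)}$. Define
\[
   \mathcal V=\max\big|\det\big(e_{j_k}(s_i)\big)_{i,k\le n'}\big|,
\]
the maximum being over $0\le n'\le n$, points $s_i\in K$ and indices $j_1<\dots<j_{n'}<J$. We claim that for small $\eps$
\begin{equation}\label{vol}
   \mathcal V^2\ge\eps^{-2n}y^{-2n}\varrho^{-n^2}.
\end{equation}

In the variable $z=s-1/2$, the Green kernel of $\Pi$ is $\log|(z+\bar z')/(z-z')|$. The minimal Green energy of a probability measure on $K$ is
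$\log\varrho$. Averaging over independent points drawn from the minimizing measure, we find $s_1,\dots,s_n\in K$ with
\[
   \prod_{i<k}\Big|\frac{z_i-z_k}{z_i+\bar z_k}\Big|^2\ge\varrho^{-n^2}.
\]
Let $\Gamma_{ik}=\sum_{j\ge0}e_j(s_i)\overline{e_j(s_k)}$ and $w_i=e^{-\D z_i}$. Summing the geometric series and using Cauchy's determinant, we get
\[
   \det\Gamma=\eps^{-2n}\prod_i\frac{y^{-2\Real z_i}}{1-|w_i|^2}\ \prod_{i<k}\Big|\frac{w_i-w_k}{1-w_i\bar w_k}\Big|^2
   \ge\tfrac12\,\eps^{-2n}y^{-n}\varrho^{-n^2}.
\]
Here we used that each ratio in the last product differs from its counterpart in $z$ by a factor $1+O(\D)$, and that $n^2\D\to0$.

On the other hand, by the Cauchy--Binet formula $\det\Gamma$ is the sum of $|\det(e_{j_k}(s_i))|^2$ over all $j_1<\dots<j_n$.
Expanding along the columns with $j_k\ge J$ bounds such a determinant by $\mathcal V\prod_{j_k\ge J}n\|e_{j_k}\|_K$. Since
$\sum_{j\ge J}n^2\|e_j\|_K^2\le Cn^2\eps^2/\D\le1$, we obtain $\det\Gamma\le\mathcal V^2(J+1)^n$. As $J=o(y)$, this proves (\ref{vol}).

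Now take points and blocks at which $\mathcal V$ is attained, and let $g$ be any continuous function on $K$. Condition on all $X_p$ outside these blocks.
By Hoeffding's inequality, the vectors $\xi_{j_k}$ of Lemma \ref{l:llt} (with $a=0$) all have norm at most $L^2$, except with probability $e^{-cL^4}$.
Their joint density is at most $C^n$.

Fix all their coordinates other than $\xi_{j_k}^{1,0}$. By (\ref{taylor}), the event $\|F-g\|_K\le4\eps y$ confines each of the $n'$ sums
\[
   \sum_k\xi_{j_k}^{1,0}\,|B_{j_k}|^{1/2}e^{-u_{j_k}s_i}
\]
to a fixed disc of radius $5\eps y$. Since $|B_j|e^{-u_j}\ge1/y$ for $j<J$, this confines $(\xi_{j_k}^{1,0})_k$ to a subset of $\C^{n'}$ of volume
at most $(Cy^3)^n\mathcal V^{-2}$. The other coordinates range over a set of volume at most $L^{Cn}$. By (\ref{vol}), uniformly in $g$,
\begin{equation}\label{conc}
\begin{split}
   \P(\|F-g\|_K\le4\eps y)&\le\eps^{2n}y^{6n}\varrho^{n^2}+e^{-cL^4}\\
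   &=\exp\{-(1-6\eta+o(1))L^2/\log\varrho\}.
\end{split}
\end{equation}

It remains to pass from $F$ to $e^F$. Since $\s_0>1/2$, inequality (\ref{tail2}) with $Y=L^{2+c}$ and a small $c$ shows that
$\|F\|_K\le\log y$, except with probability $\exp\{-L^{2+c}\}$. Suppose that two realizations $F$ and $\tilde F$ obey this bound and that their exponentials are within $\eps$ of $f$.
Then $|e^{F-\tilde F}-1|\le2\eps y$ on $K$. As $K$ is connected, $\|F-\tilde F-2\pi ik\|_K\le4\eps y$ for some integer $|k|\le L$.

Fix $\tilde F$, sum (\ref{conc}) over $k$, and use (\ref{bagchi}). The resulting estimate is uniform in $f$, and $\eta$ is arbitrary, so the theorem follows.
\end{proof}

\begin{proof}[\ of Theorem \ref{t4}]

{\it Proof of (\ref{e:t4a}).} We imitate the measure $\P_a$ on $[T,2T]$ by the square of a short Dirichlet polynomial, as in
K.~Soundararajan's resonance method \cite{So}.

Fix $\mu>\mu_2>\mu_1>\la>\Lambda$ and write $f=e^g$ on $D_\la$. Let $K'$ and $A$ be given by Proposition \ref{p:direct} with $\mu_1$ in place of $\mu$.
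Shrinking $K'$, we may assume that $\s_1=\min_{K'}\s$ satisfies $\s_1\mu_2>1+3\gamma$ for some $\gamma\in(0,1)$. Put
\[
   \eps=(\log T)^{-1/\mu},\qquad k=\eps^{-\mu_2},\qquad W=k^{1-\s_1}\log^2k,\qquad Y=\eps^{-B},
\]
where $B>A$ is a large constant. Take $a$ from Proposition \ref{p:direct}, so that $\|a\|^2=o(k)$. For a sequence $x=(x_p)$ with $|x_p|=1$ define
\[
   P(s,x)=\sum_{p^j\le Y}\frac{x_p^j}{j\,p^{js}},\qquad
   q(x)=\frac1{\mathrm{area}\,K'}\int_{K'}|P(s,x)-g(s)|^2.
\]
By the mean value inequality, $\|P(\cdot,x)-g\|_K\le C\sqrt{q(x)}$.

We have $P(s,X)-F_Y(s)=O(Y^{1/2-\s_1})$ on $K'$. Use (\ref{tail1}) with $r=\sqrt k$, and (\ref{tail2}) with $k$ in place of $Y$.
If $B$ is large, they show that $\|P(\cdot,X)-F\|_{K'}\le\eps$ and $q(X)\le W^2$ outside an event of $\P$-probability at most $2e^{-k}$.
By (\ref{cs}), the $\P_a$-probability of this event is at most $e^{-k/3}$. Hence
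\begin{equation}\label{qa}
   \P_a(q\le4\eps^2)\ge\tfrac12\exp\{-\eps^{-\gamma}\},\qquad \P_a(q>W^2)\le e^{-k/3}.
\end{equation}

Take an odd integer $n\sim W\eps^{-1-2\gamma}$. The choice of $\gamma$ gives $n\log Y=o(k)$. With $\mathrm{Ch}_n$ the Chebyshev polynomial of degree $n$, put
\[
   \Theta(x)=\mathrm{Ch}_n\Big(1+\frac{5\eps^2-q(x)}{W^2}\Big)-1.
\]
Since $n$ is odd, $\Theta\le0$ whenever $q\ge5\eps^2$. Further, $\Theta\ge-2$ when $q\le W^2$. When $q\le4\eps^2$, we have
\[
   \Theta\ge\tfrac12(1+\eps/W)^n-1\ge\exp\{\eps^{-2\gamma}/2\}.
\]

Extend $x$ to a completely multiplicative function. Say that a function of $x$ has {\it size} at most $M$ if it can be written as
\[
   \sum_{l,l'\le M}c_{l,l'}\,x(l)\overline{x(l')},\qquad \sum|c_{l,l'}|\le M.
\]
Then $q$ has size at most $CY^2$. The moduli of the coefficients of $\mathrm{Ch}_n$ add up to at most $3^n$, so $\Theta$ has size at most $(CY^2)^n=e^{o(k)}$.
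In particular $|\Theta|\le e^{o(k)}$, and (\ref{qa}) yields $\E_a\Theta(X)\to\infty$.

Write $a_p=b_p/(1+|b_p|^2)$ with $|b_p|\le2|a_p|$. The density of $\P_a$ is then $|\mathcal R(X)|^2$, where
\[
   \mathcal R(x)=\prod_p\frac{1+\bar b_px_p}{(1+|b_p|^2)^{1/2}}\ .
\]
Let $\mathcal R_k$ be the part of this polynomial of degree at most $k$. By orthogonality,
\[
   \E|\mathcal R-\mathcal R_k|^2\le e^{-k}\prod_p(1+e|b_p|^2)=e^{-k+o(k)}.
\]
So the function $\Psi=|\mathcal R_k|^2\Theta$ satisfies $\E\Psi=\E_a\Theta+o(1)\to\infty$. Its size is at most $Y^{2k}e^{o(k)}$, which is $T^{o(1)}$ because $\mu_2<\mu$.

Now substitute $x^\tau=(p^{-i\tau})$. For $l\ne l'$, the mean of $(l'/l)^{i\tau}$ over $[T,2T]$ is $O(\max\{l,l'\}/T)$. Therefore
\begin{equation}\label{mean}
   \frac1T\int_T^{2T}\Psi(x^\tau)\,d\tau=\E\Psi+o(1)\to\infty.
\end{equation}

Fix $\s_*\in(1/2,\s_0)$. We need two known facts. First, suppose that $t\ge Y+3$ and that $\zeta$ has no zeros $z$ with
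$\Real z>\s_*$ and $|\Imag z-t|\le Y+2$. Then, by \cite[Lemma 1]{GS}, for $\s_0\le\s\le1$
\[
   \log\zeta(s)=\sum_{p^j\le Y}\frac1{j\,p^{js}}+O(Y^{\s_*-\s}\log^2Y\,\log t).
\]
Second, there are $O(T^{1-c})$ zeros with $\Real z>\s_*$ and $0<\Imag z\le3T$ \cite[Chap.~IX]{Ti}. If $B$ is large, it follows that
\[
   \|\log\zeta(\cdot+i\tau)-P(\cdot,x^\tau)\|_K\le\eps
\]
for all $\tau\in[T,2T]$ outside a set of measure $O(YT^{1-c})$.

Since $|\Psi|\le T^{o(1)}$, this exceptional set contributes $o(1)$ to (\ref{mean}). So $\Psi(x^\tau)>0$ for some $\tau$ outside it. For this $\tau$ we have
$q(x^\tau)<5\eps^2$, and hence $\|\zeta(\cdot+i\tau)-f\|_K\le C\eps$. As $\mu>\Lambda$ was arbitrary, (\ref{e:t4a}) is proved.
\medskip

{\it Proof of (\ref{e:t4b}).} Under the Riemann hypothesis,
\[
   |\log\zeta(s)|\le(\log t)^{2(1-\s)_++o(1)},\qquad t\to\infty,
\]
locally uniformly in $\s>1/2$; see \cite[Theorem 14.2]{Ti} for $\s\le1$ and \cite[Theorem 6.7]{MV} for $\s\ge1$.
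Suppose that $\delta(f,T)\le(\log T)^{-2/\la}$ along a sequence $T\to\infty$, and let $\tau$ be the minimizing shifts. With $N=2\log\log T$, the functions
$\Phi_N=\log\zeta(\cdot+i\tau)$ satisfy the assumptions of Proposition \ref{p:inverse}(b). Hence $\la\ge\la(f)$, which is (\ref{e:t4b}).
\end{proof}

\section{Open problems}

Two exponents remain undetermined. The first concerns the Euler products with $\la(f)<\kappa$, for which the bounds in (\ref{e:t2}) differ.
Theorem \ref{t3} treats almost all of them, and Remark \ref{r:self} treats $\zeta$ on discs centered on the real axis. For $\zeta$ on a general $K$, however,
even the Riemann hypothesis only gives
\[
   \exp\{-\eps^{-\kappa+o(1)}\}\le d(\zeta,\eps)\le\exp\{-\eps^{-R(1)+o(1)}\}.
\]

The second is the power of $\log T$ in Theorem \ref{t4}. If the least good shift is roughly the reciprocal of the density, then
$\delta(f,T)=(\log T)^{-1/\la(f)+o(1)}$ for the targets of Theorem \ref{t1}. Our bound (\ref{e:t4a}) reaches this value whenever $\la(f)\ge1/\s_0$.
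The proof of (\ref{e:t4b}) would give the matching lower bound if the exponent $2(1-\s)$ in the estimate for $\log\zeta$ could be
lowered to the conjectured value $1-\s$.

\end{document}
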